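\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ML}{{\sc MaxLin$q$-AA}}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{MaxLin Parameterized Above Average Has a Randomized Kernel of Polynomial Size over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of {\sc MaxLin$q$} is a system of linear equations over the field with $q$ elements. The equations may have any number of variables, and they carry positive integer weights of total $W$. Parameterized above average, the problem asks whether some assignment satisfies equations of total weight at least $W/q+k$. For $q=2$, Crowston et al.\ obtained a kernel with $O(k^2\log k)$ variables, but possibly exponentially many equations, and asked for a kernel of polynomial size. We prove that, for every fixed $q$, the problem has a randomized kernel of polynomial size. We also give a randomized kernel with $O(k)$ variables and a deterministic algorithm whose running time is $2^{O(k)}$ times a polynomial.
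\end{abstract}

\section{Introduction}\label{sec:intro}

A random assignment satisfies, on average, half of the total weight $W$ of a system of linear equations over $\F_2$. H{\aa}stad \cite{Hastad} proved that no polynomial-time algorithm has a better constant approximation ratio unless $\mathsf P=\mathsf{NP}$. Mahajan, Raman and Sikdar \cite{MRS} asked for the parameterized complexity of {\sc MaxLin2-AA}, the problem of deciding whether weight $W/2+k$ can be satisfied, where $k$ is the parameter. (Section~\ref{sec:def} recalls the parameterized terminology.) The problem is central among parameterizations above average, because the Fourier expansion turns Boolean constraints into weighted linear equations \cite{AGKSY}.

When every equation has at most $r$ variables, the problem is well understood. Gutin, Kim, Szeider and Yeo \cite{GKSY} obtained a kernel with $O(k^2)$ equations by their \emph{Strictly Above Expectation} method; the hidden constant is exponential in $r$. Alon et al.\ \cite{AGKSY} applied the method to {\sc Max-$r$-Sat}, and Kim and Williams \cite{KW} reduced the number of variables to $O(k)$ for fixed $r$. Gutin, van Iersel, Mnich and Yeo \cite{GIMY} extended the method to all ternary Permutation-CSPs. Makarychev, Makarychev and Zhou \cite{MMZ} then treated ordering constraints of every fixed arity.

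Less is known for equations of unbounded length. After partial results in \cite{GKSY,CGJKR}, Crowston et al.\ \cite{CFG} proved that {\sc MaxLin2-AA} can be solved in time $2^{O(k\log k)}$ times a polynomial, and that it has a kernel with $O(k^2\log k)$ variables. This kernel may have exponentially many equations. They left open whether there is a kernel of polynomial size; see also the survey \cite{GY}. To our knowledge, neither bound has been improved, and no compression of polynomial size has been found, even with randomization and into a different problem.

In this paper we obtain a randomized kernel of polynomial size for {\sc MaxLin2-AA}, and for its analogue \ML{} over any fixed finite field $\F_q$. We also improve the running time to $2^{O(k)}$ times a polynomial, and we give a second randomized kernel with $O(k)$ variables. These two bounds are optimal under the randomized Exponential Time Hypothesis. Randomization is also used in the polynomial kernel of Kratsch and Wahlstr\"om \cite{KrW} for {\sc Odd Cycle Transversal}. Our polynomial kernel may err in either direction, with probability exponentially small in $k$. We do not obtain a deterministic one.

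As in \cite{GIMY}, the deviation of a random solution from the average is treated as a random variable, and a large moment certifies a ``yes''-instance. In our setting, cancellation rules alone do not shrink the other instances. Instead, the deviation is split into simpler parts, a second moment bound gives each part a short description, and the parts are encoded as a new instance.

The main difficulty is that the second moment of our deviation need not be small in a ``no''-instance. Take the $2^n-1$ equations $a\cdot x=1$ with $0\ne a\in\F_2^n$. The number of satisfied equations minus the number of falsified ones is $1-2^n$ at $x=0$ and $1$ elsewhere. So its second moment is $2^n-1$, while its maximum is $1$. What remains small is the first absolute moment. We recover a second moment bound by subtracting a median that can be computed from two subsystems, and we treat the subsystems in the same way. They are arranged in a grid, so only polynomially many occur. Each remainder is described approximately by a few Fourier coefficients, and the error is removed by rounding. The outcome is a small circuit that computes the deviation exactly.

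Section~\ref{sec:def} fixes terminology, and Section~\ref{sec:maxlin} defines the problem and gives its basic properties. Section~\ref{sec:tools} collects the analytic tools. In Section~\ref{sec:few} we give the algorithms and reduce the number of variables. The circuit is built in Section~\ref{sec:circuits}, and our main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:kernel}. Section~\ref{sec:fr} lists open problems.

\section{Basics on Randomized Kernels}\label{sec:def}

An instance of a parameterized problem is a pair $(I,k)$, where the integer $k$ is the \emph{parameter}. A \emph{kernelization} replaces $(I,k)$, in polynomial time, by an equivalent instance $(I',k')$ of the same problem, the \emph{kernel}, whose \emph{size} $|I'|+k'$ is bounded by a function of $k$.

A \emph{randomized kernelization} also receives an error bound $\delta\in(0,1/2)$. It runs in time polynomial in the input length and $\log(1/\delta)$. Its output always obeys the size bound, which may depend on $\delta$, and is equivalent to the input with probability at least $1-\delta$. Our bounds depend on $k+\log(1/\delta)$, so taking $\delta=2^{-k-1}$ costs only a constant factor.

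The \emph{Exponential Time Hypothesis} (ETH) implies that satisfiability of 3-CNF formulas with $s$ clauses cannot be decided in time $2^{o(s)}$ \cite{IPZ}. Its randomized version implies the same for bounded-error algorithms. A \emph{circuit} is a Boolean circuit with gates of fan-in at most two. A field element is encoded by a fixed number of bits, in such a way that every bit string of this length encodes some element.

\section{Linear Equations Parameterized Above Average}\label{sec:maxlin}

Throughout, $q$ is a fixed prime power and $\F=\F_q$. Hidden constants may depend on $q$. We study the following problem.

\medskip
\noindent\begin{tabular}{lp{0.78\textwidth}}
\multicolumn{2}{l}{{\sc MaxLin$q$ Above Average} (\ML)}\\
\textit{Input:} & Equations $\ell_j(x)=b_j$, $1\le j\le m$, where $\ell_j$ is a nonzero linear form on $\F^n$ and $b_j\in\F$; positive integer weights $\omega_j$ with sum $W$; an integer $k\ge1$.\\
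\textit{Parameter:} & $k$.\\
\textit{Question:} & Does some $x\in\F^n$ satisfy equations of total weight at least $W/q+k$?
\end{tabular}
\medskip

The \emph{excess} of the system is the function
\[
 f(x)=\sum_{j=1}^m\omega_j\bigl(q\cdot\mathbf 1\{\ell_j(x)=b_j\}-1\bigr).
\]
It has mean zero, and the answer is ``yes'' if and only if $\max f\ge qk$.

Let $g:\F^n\to\mathbb R$. We write $\|g\|_1$ for the mean of $|g|$, and $g[U]$ for the mean of $g$ over a nonempty affine subspace $U$. For a linear subspace $V$, let $g_V(y)=g[y+V]$. We call $g$ \emph{integral} if $g[U]$ is an integer for every $U$. Points are affine subspaces, so an integral function takes integer values.

\begin{lemma}\label{lem:integral}
{\rm (a)} The excess $f$ is integral. Moreover, $f_V$ is the excess of the subsystem formed by the equations whose left-hand sides vanish on $V$.

{\rm (b)} If $g$ is integral, then so are $g_V$ and $g\circ\phi$, for every affine map $\phi:\F^s\to\F^n$. Also, $\|g_V\|_1\le\|g\|_1$.
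\end{lemma}
\begin{proof}
If $\ell_j$ vanishes on $V$, then the $j$th term of $f$ is a constant integer on $y+V$. Otherwise $\ell_j$ is uniformly distributed on $y+V$, and the term has mean zero there. This proves (a). Part (b) follows from $g_V[U]=g[U+V]$, from $(g\circ\phi)[U]=g[\phi(U)]$, and from the triangle inequality.
\end{proof}

The next lemma is our form of the Strictly Above Expectation argument.

\begin{lemma}\label{lem:yes}
If $\|f\|_1\ge2qk$, then the instance is a ``yes''-instance.
\end{lemma}
\begin{proof}
Since $f$ has mean zero, its positive part has mean $\|f\|_1/2\ge qk$.
\end{proof}

We will return from circuits to equations by the following reduction.

\begin{proposition}\label{prop:encode}
A 3-CNF formula with $s\ge1$ clauses can be transformed in polynomial time into an instance of \ML{} with $O(s)$ equations of weight $q$ and parameter $O(s)$, whose answer is ``yes'' if and only if the formula is satisfiable.
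\end{proposition}
\begin{proof}
We may assume that each clause has three distinct variables. Let the variables range over $\F$, reading $0$ as false and all other values as true. For every clause, on a triple $y$ of variables, and every $\alpha\in\F^3$ that falsifies it, create a \emph{gadget}. It consists of the equations $\ell(y)=b$, each of weight $q$. Here $\ell$ runs over the $q^2+q+1$ nonzero linear forms on $\F^3$ up to scalars, and $b$ runs over $\F\setminus\{\ell(\alpha)\}$.

The excess of the gadget is $q\sum_\ell(1-q\cdot\mathbf 1\{\ell(y-\alpha)=0\})$. It is negative if $y=\alpha$. Otherwise exactly $q+1$ of the forms vanish at $y-\alpha$, and the excess is $q$. Hence we can take the number of gadgets as the parameter.
\end{proof}

\section{Probabilistic and Fourier-Analytic Tools}\label{sec:tools}

Fix a nontrivial additive character $\psi$ of $\F$. Put $\chi_a(x)=\psi(a\cdot x)$ and $\hat g(a)=\E_x[g(x)\overline{\chi_a(x)}]$. Then $g=\sum_a\hat g(a)\chi_a$ and, for real $g$, $\sum_a|\hat g(a)|^2=\E[g^2]$. A \emph{hyperplane} is an affine subspace of codimension one. Part (b) of the next lemma is the standard inversion formula for the finite Radon transform.

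\begin{lemma}\label{lem:radon}
Let $s\ge1$, and let $g:\F^s\to\mathbb R$ have mean $\mu$.

{\rm (a)} For every hyperplane $H$, we have $|g[H]|\le q\max_a|\hat g(a)|$.

{\rm (b)} For every point $z$, we have $g(z)-\mu=\sum_{H\ni z}(g[H]-\mu)$, where the sum is over the hyperplanes through $z$.
\end{lemma}
\begin{proof}
If $H=\{y:a\cdot y=a\cdot z\}$, then $g[H]=\sum_{c\in\F}\hat g(ca)\chi_{ca}(z)$. This gives (a). For (b), remove the term $\mu$ with $c=0$, and sum over the nonzero vectors $a$ up to scalars.
\end{proof}

A bounded function with small Fourier coefficients keeps this property on a random subspace through any given point.

\begin{lemma}\label{lem:window}
Let $u:\F^n\to[-D,D]$ and $y\in\F^n$. Let $L$ be a uniformly random $n\times t$ matrix over $\F$, and put $u'(z)=u(y+Lz)$ for $z\in\F^t$. Then
\[
 \E\Bigl[\sum_{b\in\F^t}|\widehat{u'}(b)|^4\Bigr]\le\sum_{a\in\F^n}|\hat u(a)|^4+q^{3-t}D^4 .
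\]
\end{lemma}
\begin{proof}
By orthogonality of characters, every real function $g$ satisfies
\[
 \sum_a|\hat g(a)|^4=\E_{z_1,z_2,z_3}\bigl[g(z_1)g(z_2)g(z_3)g(z_1-z_2+z_3)\bigr].
\]
Apply this to $u'$. If $z_1,z_2,z_3$ are linearly independent, then the points $y_i=y+Lz_i$ are independent and uniform, and the fourth point is $y_1-y_2+y_3$. For such a triple the product has expectation $\sum_a|\hat u(a)|^4$. The other triples form a fraction at most $(1+q+q^2)q^{-t}\le q^{3-t}$ of all triples, and for them the product is at most $D^4$.
\end{proof}

Large Fourier coefficients can be found efficiently. The following result is due to Goldreich and Levin \cite{GL} and Kushilevitz and Mansour \cite{KM} for $q=2$; for other finite abelian groups see Akavia, Goldwasser and Safra \cite{AGS}.

\begin{lemma}[\cite{GL,KM,AGS}]\label{lem:km}
There is a randomized algorithm that, given an integer $B\ge1$, numbers $\theta,\eta\in(0,1)$ and an oracle for $h:\F^n\to\{-B,\dots,B\}$, runs in time polynomial in $n$, $B$, $1/\theta$ and $\log(1/\eta)$ and outputs a list of vectors. With probability at least $1-\eta$, the list contains every $a$ with $|\hat h(a)|\ge\theta$.
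\end{lemma}

We use it in the following form.

\begin{lemma}\label{lem:approx}
Given $B$, $\eta$ and $h$ as above, we can construct, in randomized time polynomial in $n$, $B$ and $1/\eta$, a circuit for a function $p$ on $\F^n$ with dyadic rational values. With probability at least $1-\eta$, the function $u=h-p$ satisfies
\[
 \sum_a|\hat u(a)|^4\le\eta\qquad\text{and}\qquad\max|u|\le D,
\]
where $D=D(n,B,\eta)$ is a fixed polynomial in $n$, $B$ and $1/\eta$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:km} with $\theta=\eta/(4B)$ and error bound $\eta/2$. Add $0$ to the list and close it under negation. The resulting set $S$ has polynomially bounded size. The function $p_0=\sum_{a\in S}\hat h(a)\chi_a$ is real, and $|p_0|\le|S|B$.

The real part of $\hat h(a)\chi_a(x)$ depends only on $a\cdot x$. By sampling, estimate each of its $q$ values to within $\theta/|S|$ by a dyadic rational. By Hoeffding's inequality, polynomially many samples make all the estimates correct with probability at least $1-\eta/2$. Let $p$ be the sum of the estimated terms, so that $|p-p_0|\le\theta$ everywhere.

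If both steps succeed, then $|\hat u(a)|\le2\theta$ for all $a$, and $\E[u^2]\le(B+\theta)^2\le4B^2$. Therefore $\sum_a|\hat u(a)|^4\le16\theta^2B^2\le\eta$. Finally, $|u|\le(|S|+2)B$.
\end{proof}

Our last tool turns a first moment bound into a second moment bound. It uses a median to separate a large value from its collisions with other values, an idea familiar from the {\sc Count Sketch} of Charikar, Chen and Farach-Colton \cite{CCF}.

\begin{lemma}\label{lem:median}
Let $g:\F^n\to\mathbb R$ satisfy $\|g\|_1\le K$. Let $v,w\in\F^n$ be independent and uniform, and define
\[
 h(y)=g(y)-\med\Bigl(0,\ \sum_{c\in\F}g(y+cv),\ \sum_{c\in\F}g(y+cw)\Bigr).
\]

{\rm (a)} If $y$ is uniform and independent of $(v,w)$, then $\E[h(y)^2]\le q^2K^2$.

{\rm (b)} For all fixed $x\in\F^n$ and $\alpha,\beta\in\F$, we have $\E|h(x+\alpha v+\beta w)|\le2qK$.
\end{lemma}
\begin{proof}
We have $h(y)=\med(A_0,A_1,A_2)$, where
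\[
 A_0=g(y),\qquad A_1=-\sum_{c\ne0}g(y+cv),\qquad A_2=-\sum_{c\ne0}g(y+cw).
\]

(a) The median is one of the three numbers, and another of them is at least as large in absolute value. Hence $h(y)^2\le|A_0A_1|+|A_0A_2|+|A_1A_2|$. For $c,c'\ne0$, the points $y$, $y+cv$ and $y+c'w$ are independent and uniform. Thus
\[
 \E[h(y)^2]\le\bigl(2(q-1)+(q-1)^2\bigr)K^2\le q^2K^2 .
\]

(b) Now all arguments of $g$ have the form $x+\alpha'v+\beta'w$, and no pair $(\alpha',\beta')$ occurs in two of $A_0,A_1,A_2$. Such a point is uniform unless $(\alpha',\beta')=(0,0)$. So at least two of the three numbers have expected absolute value at most $qK$. The median lies between these two.
\end{proof}

\section{Single-Exponential Algorithms and Few Variables}\label{sec:few}

We begin with a cancellation rule. Scale each equation so that its first nonzero coefficient is $1$, and merge identical equations by adding their weights. If all $q$ equations with some left-hand side are present, subtract the least of their weights from each of them, and delete those of weight zero. These steps do not change $f$.

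Now write $f(x)=\sum_\ell\varphi_\ell(\ell(x))$, where $\ell$ runs over the distinct left-hand sides and each $\varphi_\ell:\F\to\mathbb Z$ has mean zero. The mean of $f$ on the hyperplane $\ell(x)=b$ is $\varphi_\ell(b)$. So the answer is ``yes'' if some $\varphi_\ell(b)\ge qk$. Otherwise we call the instance \emph{reduced}. In a reduced instance $|\varphi_\ell|\le q^2k$, and hence
\[
 \max|f|\le M:=q^2km .
\]
Also, every weight is at most $q^2k$. Indeed, for each $\ell$ some equation $\ell(x)=b$ is absent, and then $-\varphi_\ell(b)$ is the total weight of the equations with left-hand side $\ell$. An empty system is a ``no''-instance, so we assume $m\ge1$.

The first assertion below restates, in terms of subspaces, the depth bound for the search tree of Crowston et al.\ \cite{CFG}. Call $x$ a \emph{solution} if $f(x)\ge qk$.

\begin{lemma}\label{lem:dense}
In a reduced ``yes''-instance there is an affine subspace $U$ of codimension at most $qk$ with $f[U]\ge qk$. Moreover, the solutions form at least a fraction $\rho:=q^{-qk}/M$ of $\F^n$.
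\end{lemma}
\begin{proof}
Fix a solution $x$ and start with $U=\F^n$, where $f[U]=0$. Suppose that $x\in U$ and $f[U]<qk$. Lemma~\ref{lem:radon}(b), applied inside $U$, gives a hyperplane $H$ of $U$ through $x$ with $f[H]>f[U]$. By integrality, $f[H]\ge f[U]+1$. Replace $U$ by $H$ and repeat. After at most $qk$ steps we have $f[U]\ge qk$.

The function $f-qk+1$ has mean at least $1$ on $U$. It is at most $M$ everywhere, and it is positive only at solutions. So at least a fraction $1/M$ of $U$ consists of solutions.
\end{proof}

\begin{theorem}\label{thm:alg}
Up to polynomial factors, \ML{} can be solved in randomized time $q^{qk}$ and in deterministic time $q^{2qk}$.
\end{theorem}
\begin{proof}
If $n\le qk$, try all assignments. Otherwise we may assume that the instance is reduced, and $M$ is polynomial in the input length. By Lemma~\ref{lem:dense}, a randomized algorithm need only try $O(1/\rho)$ random assignments.

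The deterministic algorithm tries the points of the small-bias set of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}. Let $Q$ be the least power of $q$ that exceeds $2qMn\,q^{qk}$, and let $\mathrm{Tr}:\F_Q\to\F$ be the trace. The $Q^2$ points are
\[
 x(\alpha,\beta)=\bigl(\mathrm{Tr}(\alpha\beta^{i-1})\bigr)_{i=1}^{n},\qquad\alpha,\beta\in\F_Q .
\]
For $a\ne0$ and random $\alpha$, the value $a\cdot x(\alpha,\beta)$ is uniform unless $\sum_ia_i\beta^{i-1}=0$. Hence the mean of $\chi_a$ over these points has absolute value at most $n/Q$.

Consider a ``yes''-instance, take $U$ from Lemma~\ref{lem:dense}, and let $g=\mathbf 1_U\cdot(f-qk+1)$. The mean of $g$ over $\F^n$ is at least $q^{-qk}$. The absolute values of the Fourier coefficients sum to $1$ for $\mathbf 1_U$, and to at most $qM$ for $f$. So they sum to at most $2qM$ for $g$. The mean of $g$ over our points is therefore at least $q^{-qk}-2qMn/Q>0$, and one of the points is a solution.
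\end{proof}

\begin{theorem}\label{thm:few}
\ML{} has a randomized kernel with $O(k+\log(1/\delta))$ variables. Unless the kernelization outputs a fixed ``yes''- or ``no''-instance, it keeps the parameter $k$, and the new excess is at most $q^2km$ in absolute value.
\end{theorem}
\begin{proof}
We may assume that the instance is reduced. If $n\le qk$, return it. If $m\ge q^{qk}$, then $1/\rho$ is polynomial in the input length, and we decide the instance by trying $\lceil\rho^{-1}\ln(1/\delta)\rceil$ random assignments.

Otherwise let $n'$ be the least integer with $q^{n'}\ge2/(\rho\delta)$. As $m<q^{qk}$, we have $n'=O(k+\log(1/\delta))$. Substitute $x=y+Lz$, where $z\in\F^{n'}$ is the new vector of variables, and $y$ and $L$ are chosen independently and uniformly. If some left-hand side becomes constant, output a fixed ``no''-instance. This has probability at most $mq^{-n'}\le\delta/2$. Otherwise output the new system, whose excess is $f(y+Lz)$. It has fewer than $q^{qk}$ equations, each of weight at most $q^2k$.

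A ``no''-instance always remains one. The points $y+Lz$ are uniform and pairwise independent. So, for a ``yes''-instance, Lemma~\ref{lem:dense} and Chebyshev's inequality show that they miss all solutions with probability at most $1/(\rho q^{n'})\le\delta/2$.
\end{proof}

By Proposition~\ref{prop:encode}, a running time of $2^{o(k)}$ times a polynomial would contradict ETH. So would a kernel with $o(k)$ variables, since it could be solved by exhaustive search. For randomized algorithms and kernels the same holds under the randomized ETH.

\section{Small Circuits for Integral Functions}\label{sec:circuits}

We now give the main construction. Let $g:\F^n\to\mathbb Z$ be integral, and let $K\ge1$ be an integer with $\|g\|_1\le K$. Set
\[
 N=n+5,\qquad\eta=\frac1{2400\,q^6N^2},\qquad B=\frac{q^2K^2}{\eta},\qquad D=D(n,B,\eta),
\]
where $D$ comes from Lemma~\ref{lem:approx}. Let $t$ be the least integer with
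\[
 q^t\ge(2qK+q^3D^4)/\eta .
\]
The numbers $1/\eta$, $B$, $D$ and $q^t$ are all bounded by polynomials in $n$ and $K$.

Choose $v_1,\dots,v_{N+t}$ and $w_1,\dots,w_N$ independently and uniformly from $\F^n$. For $0\le i,j\le N$, let
\[
 g_{i,j}=g_V,\qquad\text{where }V=\operatorname{span}(v_1,\dots,v_i,w_1,\dots,w_j).
\]
Thus $g_{0,0}=g$. By Lemma~\ref{lem:integral}, every $g_{i,j}$ is integral and $\|g_{i,j}\|_1\le K$. For $i,j<N$, define
\begin{equation}\label{eq:split}
 h_{i,j}=g_{i,j}-\med(0,\ q\,g_{i+1,j},\ q\,g_{i,j+1}).
\end{equation}
We have $q\,g_{i+1,j}(y)=\sum_cg_{i,j}(y+cv_{i+1})$, and similarly for $g_{i,j+1}$. So $h_{i,j}$ is the function of Lemma~\ref{lem:median} for $g_{i,j}$, $v_{i+1}$ and $w_{j+1}$.

Let $\bar h_{i,j}=\med(-B,h_{i,j},B)$ be its truncation to $[-B,B]$. Apply Lemma~\ref{lem:approx} to $\bar h_{i,j}$, with fresh random bits, and call the resulting function $p_{i,j}$. Our estimate of $g_{i,j}$ is
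\begin{equation}\label{eq:estimate}
 \tilde g_{i,j}=\med(0,\ q\,g_{i+1,j},\ q\,g_{i,j+1})+p_{i,j}.
\end{equation}

The estimate may be wrong at most points, so we will use only its averages. For $x\in\F^n$ and $i,j<N$, the \emph{window} at $x$ is the affine map $\phi_{i,j}:\F\times\F\times\F^t\to\F^n$ given by
\[
 \phi_{i,j}(\alpha,\beta,z)=x+\alpha v_{i+1}+\beta w_{j+1}+\sum_{s=1}^tz_sv_{i+1+s}.
\]
Define the \emph{tables} $T_{i,j}=g_{i,j}\circ\phi_{i,j}$ and $\tilde T_{i,j}=\tilde g_{i,j}\circ\phi_{i,j}$ on $\F^{t+2}$. Then $T_{i,j}$ is integral, and $T_{0,0}(0,0,0)=g(x)$. We will recover $T_{i,j}$ from $\tilde T_{i,j}$ by rounding. Random subspaces and the rounding of Fourier coefficients were combined, for functions with sparse spectrum, by Gopalan et al.\ \cite{GOSSW}.

\begin{lemma}\label{lem:step}
Fix $x\in\F^n$ and $i,j<N$. With probability at least $1-1/(4N^2)$, every hyperplane $H$ of $\F^{t+2}$ satisfies $\bigl|T_{i,j}[H]-\tilde T_{i,j}[H]\bigr|<1/2$.
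\end{lemma}
\begin{proof}
We omit the indices $i,j$ from $h,\bar h,p,\phi,T$ and $\tilde T$. Put $e=h-\bar h$ and $u=\bar h-p$. By \eqref{eq:split} and \eqref{eq:estimate},
\[
 T-\tilde T=e\circ\phi+u\circ\phi .
\]
Condition on $v_1,\dots,v_i,w_1,\dots,w_j$, which fixes $g_{i,j}$. Write $v=v_{i+1}$ and $w=w_{j+1}$, and let $L$ be the matrix with columns $v_{i+2},\dots,v_{i+t+1}$. Note that $L$ is uniform and independent of $(v,w,h,p)$.

\smallskip\noindent{\bf The truncation error $e$.}
Everywhere we have $|e|\le|h|$ and $|e|\le h^2/B$. If $z\ne0$, then $\phi(\alpha,\beta,z)$ is uniform and independent of $(v,w)$. By Lemma~\ref{lem:median}(a), the expectation of $|e|$ at this point is at most $q^2K^2/B=\eta$. If $z=0$, it is at most $2qK$ by Lemma~\ref{lem:median}(b). Therefore
\[
 \E\|e\circ\phi\|_1\le\eta+2qKq^{-t}\le2\eta .
\]
By Markov's inequality, $\|e\circ\phi\|_1<1/(4q)$ except with probability at most $8q\eta$. A hyperplane contains a fraction $1/q$ of the points, so in that case $|(e\circ\phi)[H]|<1/4$ for every $H$.

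\smallskip\noindent{\bf The approximation error $u$.}
The conclusion of Lemma~\ref{lem:approx} holds except with probability at most $\eta$. Condition also on $v$, $w$ and $p$, and assume that it holds. For $\alpha,\beta\in\F$, let
\[
 u_{\alpha,\beta}(z)=u(x+\alpha v+\beta w+Lz).
\]
By Lemma~\ref{lem:window}, the expectation of $\sum_b|\hat u_{\alpha,\beta}(b)|^4$ is at most $\eta+q^{3-t}D^4\le2\eta$. Apply Markov's inequality to each of the $q^2$ pairs $(\alpha,\beta)$. Except with probability at most $q^2(4q)^4\cdot2\eta=512q^6\eta$, we get $|\hat u_{\alpha,\beta}(b)|<1/(4q)$ for all $\alpha$, $\beta$ and $b$.

Each Fourier coefficient of $u\circ\phi$ is an average, over $\alpha$ and $\beta$, of such coefficients multiplied by numbers of modulus one. So it also has absolute value less than $1/(4q)$. By Lemma~\ref{lem:radon}(a), $|(u\circ\phi)[H]|<1/4$ for every $H$.

\smallskip
The total failure probability is at most $(8q+1+512q^6)\eta\le600q^6\eta=1/(4N^2)$.
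\end{proof}

\begin{theorem}\label{thm:circuit}
There is a randomized algorithm that, given $n$, $K$, $\delta$ and an oracle for the means $g[U]$ of an integral function $g$ on $\F^n$, outputs a circuit of size polynomial in $n$, $K$ and $\log(1/\delta)$. Its running time is polynomial in these numbers and in the length of the oracle answers. If $\|g\|_1\le K$, then with probability at least $1-\delta$ the circuit computes $g(x)$ for every $x\in\F^n$.
\end{theorem}
\begin{proof}
Choose the vectors $v_i,w_j$ and construct circuits for all the functions $p_{i,j}$. A value of $\bar h_{i,j}$ takes three oracle calls, so this can be done in the required time. None of these choices depends on $x$.

We describe a circuit $C$ with input $x$. It computes the tables $T_{i,j}$, for $i,j<N$, in decreasing order of $i+j$. Each table takes three steps.

\begin{enumerate}
\item Read off the values of $g_{i+1,j}$ and $g_{i,j+1}$ on the window. These functions are invariant under adding multiples of $v_{i+1}$ and of $w_{j+1}$, respectively. Hence
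\begin{align*}
 g_{i+1,j}(\phi_{i,j}(\alpha,\beta,z))&=T_{i+1,j}\bigl(z_1,\beta,(z_2,\dots,z_t,0)\bigr),\\
 g_{i,j+1}(\phi_{i,j}(\alpha,\beta,z))&=T_{i,j+1}(\alpha,0,z).
\end{align*}
If $i+1=N$ or $j+1=N$, use the constant $g[\F^n]$ in place of the corresponding table.

\item Evaluate $p_{i,j}$ at the $q^{t+2}$ points of the window, and form $\tilde T_{i,j}$ by \eqref{eq:estimate}.

\item For each hyperplane $H$ of $\F^{t+2}$, take the integer nearest to $\tilde T_{i,j}[H]$ as the value of $T_{i,j}[H]$. Average over $q$ parallel hyperplanes to get the mean of $T_{i,j}$. Then recover all entries of $T_{i,j}$ by Lemma~\ref{lem:radon}(b).
\end{enumerate}
The output of $C$ is $T_{0,0}(0,0,0)$.

There are $N^2$ tables, each with $q^{t+2}$ entries and at most $q^{t+3}$ hyperplanes. If $\|g\|_1\le K$, then the true entries are integers of absolute value at most $q^nK$. We store entries in words long enough for this range, and replace by zero any computed entry that is not such an integer. So $C$ always has size polynomial in $n$ and $K$.

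Assume that $\|g\|_1\le K$ and fix $x$. A given nonzero linear form vanishes on $v_1,\dots,v_N$ with probability $q^{-N}$. So these vectors fail to span $\F^n$ with probability at most $q^{n-N}\le1/32$, and the same holds for $w_1,\dots,w_N$. If both sequences span, then all the functions $g_{N,j}$ and $g_{i,N}$ equal the constant used in Step~1.

Suppose also that the conclusion of Lemma~\ref{lem:step} holds for all $i,j<N$. Since $T_{i,j}[H]$ is an integer, Step~3 finds it exactly whenever the tables read in Step~1 are correct. By induction all tables are correct. Thus
\[
 \mathbb P\bigl(C(x)\ne g(x)\bigr)\le\frac1{16}+\frac14<\frac13 .
\]

We finish with Adleman's argument \cite{Adleman}. Construct $R$ independent copies of $C$ and take the bitwise majority of their outputs. By Hoeffding's inequality, the result is wrong at a given $x$ with probability at most $\exp(-R/18)$. For a suitable $R=O(n+\log(1/\delta))$ this is at most $\delta q^{-n}$, and a union bound over $x$ completes the proof.
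\end{proof}

\section{Polynomial Kernels for \ML}\label{sec:kernel}

Combining Theorems~\ref{thm:few} and~\ref{thm:circuit}, we obtain our main result.

\begin{theorem}\label{thm:main}
For every fixed prime power $q$, \ML{} has a randomized kernel of size $(k+\log(1/\delta))^{O(1)}$. In particular, {\sc MaxLin2-AA} has a randomized kernel of size polynomial in $k$ with error probability at most $2^{-k-1}$.
\end{theorem}
\begin{proof}
If $k$ exceeds the input length, return the input. Otherwise apply Theorem~\ref{thm:few} with error bound $\delta/3$. If it outputs a fixed instance, we are done. So let $f$ be the excess of the new system. It has $O(k+\log(1/\delta))$ variables, and $|f|\le q^2km$, which is polynomial in the input length.

By Hoeffding's inequality, sampling gives in polynomial time an estimate of $\|f\|_1$ that is accurate to within $1$ with probability at least $1-\delta/3$. If the estimate is at least $2qk+1$, output a fixed ``yes''-instance. For an accurate estimate this is correct by Lemma~\ref{lem:yes}.

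Otherwise an accurate estimate gives $\|f\|_1\le K:=2qk+2$. By Lemma~\ref{lem:integral}(a), $f$ is integral and its means over affine subspaces can be computed in polynomial time. Apply Theorem~\ref{thm:circuit} with error bound $\delta/3$, and add gates that test whether the computed value is at least $qk$. The resulting circuit has size $(k+\log(1/\delta))^{O(1)}$. With probability at least $1-\delta$ none of the three randomized steps fails, and then the circuit is satisfiable if and only if the input is a ``yes''-instance.

Introduce a variable for each gate to turn the circuit into an equisatisfiable 3-CNF formula with linearly many clauses. Proposition~\ref{prop:encode} turns this formula into the required instance of \ML.
\end{proof}

\section{Further Research}\label{sec:fr}

The main remaining question is whether Theorem~\ref{thm:main} can be derandomized. Random choices enter when we reduce the number of variables, when we estimate $\|f\|_1$, and when we build the circuit. A polynomial kernel with one-sided error would be a first step. We made no attempt to optimize the degree of the polynomial, and it is large. Our two kernels are also different: the polynomial one has many auxiliary variables, and the one of Theorem~\ref{thm:few} may have exponentially many equations. We do not know whether one kernel can meet both bounds.

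Theorem~\ref{thm:circuit} also raises a structural question. Let $\Phi:\F_2^n\to\mathbb Z$ have \emph{spectral norm} $\sum_x|\hat\Phi(x)|\le K$. Then $g=2^n\hat\Phi$ is integral and $\|g\|_1\le K$. So the Fourier transform of $\Phi$ is computed exactly by a circuit of size polynomial in $n$ and $K$. Green and Sanders \cite{GS} proved that a Boolean function of spectral norm at most $K$ is a signed sum of indicators of subspaces, whose number is bounded in terms of $K$. Sanders \cite{Sanders} later obtained the bound $\exp(K^{3+o(1)})$. A polynomial bound would give another reason for the existence of small circuits. We do not know whether the construction of Section~\ref{sec:circuits} leads to such a decomposition.

\end{document}
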